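# Optimal feedback-assisted search by monitored quantum walks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast continuous position measurement and feedback on the hopping amplitudes can drive a quantum walker from the uniform superposition to a target node. This task was studied numerically by Candeloro *et al.* on cycles with up to 15 nodes. For unbounded controls we find the exact optimal fidelity on every connected regular graph. It equals one at any positive time on non-bipartite graphs, and it is limited by the measurement rate on bipartite ones. For controls bounded by $\xi\gamma$, with $\gamma$ the bare hopping rate and $\xi\ge1$, we prove that the least time needed to reach fidelity $\mathcal F$ on a cycle of $N$ nodes is $\mathcal FN/[4(1+\xi)\gamma]$ to leading order. An explicit protocol attains this limit with on/off couplings and a single measurement-based decision. The result extends to tori of any dimension. We also prove that convergence to unit fidelity is possible exactly when $\xi\ge1$, and that digital feedback has the same optimal fidelity as continuous bounded feedback.

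## I. Introduction

Continuous-time quantum walks are a standard model for transport and search on networks [1]. Measurement-based feedback is a standard tool for preparing quantum states [2]. Candeloro, Benedetti, Genoni and Paris combined the two [3]. They monitored the position of a walker on a cycle and reoptimized the couplings at each time step to increase its overlap with a target node. In simulations with $N=5,11,15$, the average fidelity reached $0.95$ and remained above it. They also observed that the method fails when the controls are weaker than the bare hopping, and that digital controls perform about as well as continuous ones. That work gives no convergence proof, no scaling law in $N$, and no bound on other strategies.

Rigorous results exist for related problems. Feedback can stabilize an eigenstate of a monitored observable [4], even exponentially [5,6], but these theorems do not identify the optimal preparation time. Jacobs' purification protocol [7] is known to be optimal for a monitored qubit [8,9]. Without monitoring, broad wave packets cross a ring at the maximal group velocity [10], and time-optimal transfer between two given sites has been studied under several constraints [11,12]. Light-cone bounds are known for open systems [13] and for dynamics with measurements [14]. To our knowledge, the optimal performance in the setting of Ref. [3] has not been determined.

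In this article we determine it in the three control regimes of Ref. [3]: exactly for unbounded controls, and to leading order in $N$ for bounded and digital ones. The bounded problem contains a conflict. The measurement is too weak to resolve neighbouring nodes within the transport time, and it still dephases a walker that is spread over the ring. Moreover, it cannot be dispensed with, because a sublattice symmetry limits unitary control on even cycles to fidelity $1/2$. We show that all these effects can be made subleading at once.

The paper is organized as follows. Sections II and III introduce the controlled walk and its monitoring. Section IV describes the search protocol. Section V presents the results for the three kinds of control, and Sec. VI concludes. The proofs of these results are in the appendices.

## II. Quantum walks with tunable couplings

Let $G$ be a connected regular graph with $N\ge2$ nodes and Laplacian $L$. The target is node $0$, and $d(v)$ is the distance of node $v$ from it. The walker starts in $|\psi_0\rangle=N^{-1/2}\sum_v|v\rangle$. Each edge $e=\{v,v'\}$ has a hopping operator $h_e=|v\rangle\langle v'|+|v'\rangle\langle v|$ and a real control $\theta_e$. Up to a constant, the Hamiltonian $\gamma L+\sum_e\theta_eh_e$ is

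$$H=-\sum_eJ_eh_e,\qquad J_e=\gamma-\theta_e. \tag{1}$$

The opposite sign convention for the bare hopping is equivalent, by complex conjugation and $\theta\to-\theta$. The constraint $|\theta_e|\le\xi\gamma$ reads

$$(1-\xi)\gamma\le J_e\le J,\qquad J:=(1+\xi)\gamma .$$

For $\xi\ge1$ an edge can be *off* ($J_e=0$) or *on* ($J_e=J$). The walker is *frozen* when all edges are off. A *pulse* keeps one edge on for a time shorter than $2\pi/J$.

We use the familiar gauge transformation for bipartite graphs [15]. Suppose that the edges in use form a connected bipartite graph. Let $n(v)$ be the distance from a root in that graph, and write $\psi_v=i^{n(v)}u_v$. An edge with $n(v')=n(v)+1$ contributes

$$\dot u_v=-J_eu_{v'},\qquad \dot u_{v'}=J_eu_v \tag{2}$$

to the Schrödinger equation. Thus $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ undergo the same real orthogonal transformation, and a pulse is a plane rotation by any chosen angle. For a uniform state, $\mathrm{Re}\,u$ and $\mathrm{Im}\,u$ are supported on opposite sublattices, so they are orthogonal.

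The next lemma is the usual decomposition into Givens rotations [16].

**Lemma 1.** *On a tree with $m\ge2$ nodes, at most $4m$ pulses map any real orthonormal pair $(a,b)$ to any other such pair $(a',b')$, up to the sign of each vector.*

*Proof.* A pulse can cancel the component of a real vector on a leaf. By removing leaves one at a time, $m-1$ pulses concentrate the vector on any prescribed node. Concentrate $a$ on a leaf. The image of $b$ vanishes there, so it can be concentrated on a prescribed node of the remaining tree. Do the same for $(a',b')$, and invert that second sequence. The inverse of a pulse is again a pulse. ∎

## III. Continuous monitoring and feedback

### A. Monitored dynamics

Each node has coordinates $\mathbf r_v=(r_{v,1},r_{v,2},\dots)$. The operators $c_j=\sum_vr_{v,j}|v\rangle\langle v|$ are monitored by homodyne detection, at rate $\kappa>0$ and with unit efficiency. On the cycle we follow Ref. [3] and take

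$$\mathbf r_k=\big(\cos(2\pi k/N),\ \sin(2\pi k/N)\big),\qquad\text{so that}\quad c_1^2+c_2^2=1 .$$

We use the linear form of the trajectory equation [2,17],

$$d\phi=\Big(-iH-\frac\kappa2\sum_jc_j^2\Big)\phi\,dt+\sqrt\kappa\sum_jc_j\phi\,dY_j,\qquad \phi(0)=\psi_0. \tag{3}$$

The record $\mathbf Y$ is a standard Brownian motion under a reference measure with expectation $\mathbb E_0$. Its physical law has density $\|\phi\|^2$, and the conditional state is $\phi/\|\phi\|$. Equation (3) is the continuous-time form of the update used in Ref. [3].

If the walker is frozen for a time $\tau$, its amplitude on node $v$ is multiplied by

$$M_v=\exp\big(\sqrt\kappa\,\mathbf r_v\cdot\mathbf Y-\kappa|\mathbf r_v|^2\tau\big), \tag{4}$$

where $\mathbf Y$ now denotes the increment of the record. The factor $M_v^2$ is the density, relative to the reference measure, of a Gaussian with mean $2\sqrt\kappa\,\tau\,\mathbf r_v$ and covariance $\tau I$. Freezing preserves the average populations.

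### B. Feedback protocols

A *protocol* is a bounded control $\theta(t)$ that depends causally (progressively measurably) on the record. As in Ref. [3], the controller knows the target. The figure of merit is the average fidelity

$$\overline{\mathcal F}(t)=\mathbb E_0|\langle0|\phi(t)\rangle|^2 .$$

Let $\mathcal F_\xi(t)$ be its supremum over protocols with $|\theta_e|\le\xi\gamma$, and let $\mathcal F_\infty(t)=\sup_\xi\mathcal F_\xi(t)$.

For any protocol and any deterministic observable $A(t)$, Itô's formula gives

$$\frac{d}{dt}\mathbb E_0\langle\phi|A|\phi\rangle=\mathbb E_0\langle\phi|\dot A+i[H,A]+\kappa\mathcal DA|\phi\rangle, \tag{5}$$

where $\mathcal DA=\sum_j(c_jAc_j-\frac12\{c_j^2,A\})$. In components, $(\mathcal DA)_{vv'}=-\frac12|\mathbf r_v-\mathbf r_{v'}|^2A_{vv'}$. For deterministic controls, the average state obeys

$$\dot\varrho=-i[H,\varrho]+\kappa\mathcal D\varrho. \tag{6}$$

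## IV. A search protocol with a single decision

Consider the cycle with $\xi\ge1$. Resolving adjacent nodes takes a time of order $N^2/\kappa$, whereas nodes a distance $\ell$ apart are resolved $\ell^2$ times faster. We therefore move the population onto a sparse set of nodes before using the record. The protocol depends on two integers $\ell,w$ and a time $\tau$, and has three stages.

1. **Compression.** Cut the cycle into blocks whose lengths lie in $[2\ell,4\ell)$, and keep the edges between blocks off. Mark the first and the $(\ell+1)$th node of each block, and call the set of marked nodes $S$. In all blocks simultaneously, use Lemma 1 to concentrate $\mathrm{Re}\,u$ on one marked node and $\mathrm{Im}\,u$ on the other. Two nodes are needed because these vectors remain orthogonal. We allot the time $32\pi\ell/J$ to this stage.

2. **Localization.** Freeze the walker for a time $\tau$, and select the node $\hat k\in S$ that maximizes $\mathbf r_k\cdot\mathbf Y$.

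3. **Transport.** By reflection symmetry, suppose that $\hat k=-d$ with $0\le d\le N/2$. Define
$$\chi^{(a)}_k=i^k\sqrt{\frac{64}{35w}}\,f\Big(\frac{k-a}{w}\Big),\qquad f(z)=\begin{cases}\cos^4(\pi z/2),&|z|\le1,\\0,&|z|>1.\end{cases} \tag{7}$$
Use Lemma 1 on $2w-1$ nodes to turn $|\hat k\rangle$ into $\chi^{(-d)}$, up to a phase. Switch all edges on for a time $d/(2J)$. Then use Lemma 1 to turn $\chi^{(0)}$ into $|0\rangle$, and freeze permanently.

The free flight of a packet with momentum $\pi/2$ is the idea of Osborne and Linden [10]. Here the packet must be wide enough to avoid dispersion and narrow enough to avoid dephasing.

The stated pulses ignore the measurement, whose effect is included in the error analysis. The only use of the record is the choice of $\hat k$, so no real-time filtering or optimization is needed.

## V. Results

### A. Unbounded controls

**Theorem 1.** *Let $G$ be a connected regular graph with arbitrary monitored coordinates, and let $\Delta=\max_{v,v'}|\mathbf r_v-\mathbf r_{v'}|$. For every $t>0$,*

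$$\mathcal F_\infty(t)=\begin{cases}1,&G\text{ not bipartite},\\[4pt]\dfrac12\Big(1+\sqrt{1-e^{-\kappa\Delta^2t}}\Big),&G\text{ bipartite}.\end{cases} \tag{8}$$

The proof is in Appendix A. The upper bound also covers instantaneous feedback rotations generated by the $h_e$.

The cycles simulated in Ref. [3] are all odd. On them the optimal time is zero, and it is approached without any feedback. Even cycles behave differently. There $\Delta=2$, and reaching a fidelity $\mathcal F>1/2$ requires

$$t\ge\frac1{4\kappa}\ln\frac1{4\mathcal F(1-\mathcal F)},$$

however strong the controls are. For $\mathcal F=0.95$ this is about $0.415/\kappa$.

The bipartite value in Eq. (8) has the form of the optimal qubit purification curve [7–9], and we attain it with Jacobs' strategy. The new points are that a pure walker behaves as a mixed real state of rank two, and that using all $N$ nodes and all measurement channels cannot improve on the qubit.

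### B. Bounded controls

Our main result identifies the whole optimal fidelity curve to leading order. Set $g=\kappa/J$ and

$$\varepsilon=\frac{\ln(e+gN)}{(gN)^{1/5}}+\Big(\frac{g^3}{N}\Big)^{1/5}.$$

**Theorem 2.** *There is an absolute constant $C$ such that the following holds on every cycle with $N\ge3$.*

*(a) For every $\xi>0$, every protocol with $|\theta_e|\le\xi\gamma$ satisfies*

$$\overline{\mathcal F}(t)\le\frac{4Jt}{N}+\frac{C\ln N}{N^{2/3}}\qquad\text{for all }t\ge0 .$$

*(b) For $\xi\ge1$, a single protocol using only on and off edges satisfies*

$$\overline{\mathcal F}(t)\ge\min\Big\{1,\frac{4Jt}N\Big\}-C\varepsilon\qquad\text{for all }t\ge0 .$$

*(c) Consider the product of $D$ such cycles, with both coordinates of each factor monitored and every edge controlled independently. For $\xi\ge1$,*

$$\mathcal F_\xi(t)=\min\{1,4Jt/N\}^D+O_D(\varepsilon).$$

Part (a) is proved in Appendix B. Parts (b) and (c) are proved in Appendix C, using the protocol of Sec. IV.

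Fix $\gamma$, $\kappa$, $\xi\ge1$ and a threshold $0<\mathcal F^{th}<1$. The optimal threshold time on the cycle is then

$$\boxed{\,t_{th}=\frac{\mathcal F^{th}\,N}{4(1+\xi)\gamma}+O\big(N^{4/5}\ln N\big).} \tag{9}$$

The protocol keeps the fidelity above the threshold at all later times, so the final readout need not be timed.

The leading term does not depend on $\kappa$. Indeed, $\varepsilon\to0$ throughout the range $N^{-1}\ll\kappa/J\ll N^{1/3}$. The lower end of this range is sharp on even cycles. At $t=N/(4J)$, Theorem 1 gives $\overline{\mathcal F}\le\frac12(1+\sqrt{1-e^{-gN}})$, which can tend to one only if $gN\to\infty$.

The condition $\xi\ge1$, found empirically in Ref. [3], is the exact threshold for perfect localization at every size.

**Proposition 3.** *Consider a cycle with $N\ge3$, and let $\kappa_1=\kappa[1-\cos(2\pi/N)]$.*

*(a) If $\xi<1$, every protocol satisfies*

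$$\limsup_{T\to\infty}\frac1T\int_0^T\overline{\mathcal F}(t)\,dt\le1-\Big(\frac{2(1-\xi)\gamma}{7J+2\kappa_1}\Big)^2 .$$

*(b) If $\xi\ge1$, an on/off protocol makes $1-\overline{\mathcal F}(t)$ decay exponentially.*

The proof is in Appendix D. Part (b) is a stabilization result of the known type [4–6], adapted to these controls.

### C. Digital feedback

The protocol of Theorem 2 uses only the values $\theta_e=\gamma$ and $\theta_e=-\xi\gamma$. Both belong to the digital alphabet $\{0,\pm\gamma,\pm\xi\gamma\}$ of Ref. [3], so Eq. (9) is also the optimal digital time. If fast switching is allowed, the equivalence is exact at every size.

**Proposition 4.** *On any cycle and for any $\xi>0$, consider a protocol with $|\theta_e|\le\xi\gamma$. For every $\delta>0$ there is a protocol with values in $\{\pm\xi\gamma\}$, switching only at multiples of $\delta$, whose fidelity at time $t$ differs by at most $C'\delta$. The constant $C'$ depends only on $J$, $\kappa$ and $t$. In particular, digital protocols have the same supremum $\mathcal F_\xi(t)$.*

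This is a quantitative form of the chattering principle of stochastic control [18]. It is proved in Appendix E and accounts for the agreement seen numerically in Ref. [3].

## VI. Conclusions

We have found the optimal performance of feedback-assisted search with tunable couplings. With unbounded controls, the only obstruction is bipartiteness, and its cost is given exactly by Eq. (8). With bounded controls, the optimal fidelity is asymptotically the fraction of nodes that lie within the light cone of the target. On/off couplings and one decision suffice to attain it.

Theorem 1 and Propositions 3 and 4 hold at every size. Theorem 2 is informative for large $N$, and we do not claim that its protocol improves the bounded-control times simulated for $N\le15$. Since the controller knows the target, these results concern preparation time and do not imply a query speed-up. The true order of the correction in Eq. (9) and the optimal sustained fidelity for $\xi<1$ remain open.

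## Appendix A: Proof of Theorem 1

We use the gauge $n(v)=d(v)$ and apply Lemma 1 on a breadth-first spanning tree rooted at the target. Over a pulse sequence of duration $T$, Eq. (6) differs from the unitary evolution by at most $2\kappa T\sum_j\|c_j\|^2$ in trace norm, for every input state. Each sequence from Lemma 1 has $T=O(N/J)$, so it becomes instantaneous and exact as $\xi\to\infty$.

**Non-bipartite graphs.** Some edge $e=\{v,v'\}$ has $d(v)=d(v')$. Lemma 1 maps $\psi_0$ to $\alpha|v\rangle+i\beta|v'\rangle$, up to a global phase, with $\alpha,\beta$ real. After the pulse $e^{i\vartheta h_e}$, the amplitude on $v'$ is $i(\alpha\sin\vartheta+\beta\cos\vartheta)$, which vanishes for a suitable $\vartheta$. Move the walker from $v$ to $0$ by Lemma 1, and freeze. Letting $\xi\to\infty$ gives $\mathcal F_\infty(t)=1$.

**Bipartite graphs: upper bound.** Write $\phi_v=i^{d(v)}u_v$ and form the real $N\times2$ matrix $V=(\mathrm{Re}\,u,\mathrm{Im}\,u)$. By Eq. (2), $V$ obeys Eq. (3) with $-iH$ replaced by a real antisymmetric matrix. Its Gram matrix $\Gamma=V^{\mathsf T}V$ therefore satisfies

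$$d\Gamma=2\sqrt\kappa\sum_jV^{\mathsf T}c_jV\,dY_j. \tag{A1}$$

Instantaneous feedback rotations would also leave $\Gamma$ unchanged. Regularity makes the two sublattices equally large, so $\Gamma(0)=I/2$. The matrix $\Gamma$ stays invertible because the solution map of a linear stochastic equation is invertible.

Let $\mathbf o_v\in\mathbb R^2$ be the rows of $V\Gamma^{-1/2}$, and write

$$\mathbf o_v\mathbf o_v^{\mathsf T}=q_v(I+\mathbf n_v\cdot\boldsymbol\sigma),\qquad q_v\ge0,\quad|\mathbf n_v|=1,\quad\boldsymbol\sigma=(\sigma_x,\sigma_z).$$

These matrices sum to $I$, so $\sum_vq_v=1$ and $\sum_vq_v\mathbf n_v=0$. Moreover,

$$\Gamma^{-1/2}V^{\mathsf T}c_jV\Gamma^{-1/2}=a_jI+\mathbf b_j\cdot\boldsymbol\sigma,\qquad a_j=\sum_vq_vr_{v,j},\quad\mathbf b_j=\sum_vq_vr_{v,j}\mathbf n_v .$$

Expand $\mathbf r_v\cdot\mathbf r_{v'}$ in squared norms. Since $\sum_vq_v\mathbf n_v=0$, terms that depend on at most one of $v,v'$ can be added or dropped freely. This gives

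$$\sum_j|\mathbf b_j|^2=\frac12\sum_{v,v'}q_vq_{v'}\Big(\frac{\Delta^2}2-|\mathbf r_v-\mathbf r_{v'}|^2\Big)\,\mathbf n_v\cdot\mathbf n_{v'}\le\frac{\Delta^2}4, \tag{A2}$$

because the bracket has absolute value at most $\Delta^2/2$.

Set $Z=2\sqrt{\det\Gamma}$, so that $Z(0)=1$. Using $\det[(1+x)I+\mathbf y\cdot\boldsymbol\sigma]=(1+x)^2-|\mathbf y|^2$, Itô's formula and Eq. (A1) give

$$dZ=Z\Big(2\sqrt\kappa\sum_ja_j\,dY_j-2\kappa\sum_j|\mathbf b_j|^2dt\Big).$$

The coefficients are bounded, so Eq. (A2) implies $\mathbb E_0Z(t)\ge e^{-\kappa\Delta^2t/2}$.

Let $\nu=\operatorname{tr}\Gamma=\|\phi\|^2$, which has mean one. Then

$$|\langle0|\phi\rangle|^2=(VV^{\mathsf T})_{00}\le\lambda_{\max}(\Gamma)=\tfrac12\Big(\nu+\sqrt{(\nu-Z)(\nu+Z)}\Big).$$

By the Cauchy–Schwarz inequality, $\overline{\mathcal F}\le\frac12\big(1+\sqrt{1-(\mathbb E_0Z)^2}\big)$. This proves the upper bound.

**Bipartite graphs: attainability.** First treat the rotations as instantaneous. The matrix $R=VV^{\mathsf T}/\nu$ has nonzero eigenvalues $\frac12(1\pm\sqrt{1-s^2})$, where $s=Z/\nu$ and initially $s=1$. Choose distinct nodes $v,v'$ with $|\mathbf r_v-\mathbf r_{v'}|=\Delta$.

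Rotate the two eigenvectors of $R$ to $(|v\rangle\pm|v'\rangle)/\sqrt2$, so that each node has population $1/2$. Then freeze for a time $\delta$. By Eq. (4),

$$s\longmapsto\frac{2M_vM_{v'}}{M_v^2+M_{v'}^2}\,s=\frac s{\cosh X},\qquad X=\ln\frac{M_v}{M_{v'}} .$$

Independently of the past, $X$ is an equal mixture of Gaussians with means $\pm\kappa\Delta^2\delta$ and variance $\kappa\Delta^2\delta$. Hence $\ln\cosh X$ has mean $\kappa\Delta^2\delta/2+O(\delta^2)$ and variance $O(\delta^2)$.

Repeat this step $n$ times, with $n\delta=t'<t$. As $n\to\infty$, $s\to e^{-\kappa\Delta^2t'/2}$ in probability. Finally, rotate the leading eigenvector of $R$ to the target and freeze. The fidelity tends to the value in Eq. (8) at time $t'$.

For fixed $n$, replace the ideal rotations one at a time by pulse sequences, discarding the record during the pulses. This costs $O(1/J)$ in both time and fidelity. Let $\xi\to\infty$, then $n\to\infty$, then $t'\to t$. ∎

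## Appendix B: The speed limit

We use a propagation observable, as in Ref. [13], with a profile chosen to give the sharp velocity. Fix $t$ and parameters $\mu,R>0$. For $0\le s\le t$, define

$$\Lambda(z)=\tfrac12(1-\tanh\mu z),\qquad v_\mu=\frac{2J\sinh\mu}{\mu},\qquad z_k(s)=d(k)-v_\mu(t-s)-R,$$

and let $A(s)=\sum_k\Lambda(z_k)|k\rangle\langle k|$. This operator is diagonal, so $\mathcal DA=0$. Put $x_k=|\phi_k|/\cosh\mu z_k$. Then

$$\langle\phi|\dot A|\phi\rangle=-J\sinh\mu\sum_kx_k^2 .$$

Adjacent values of $z_k$ differ by $0$ or $1$, and

$$\Lambda(z)-\Lambda(z+1)=\frac{\sinh\mu}{2\cosh\mu z\,\cosh\mu(z+1)} .$$

Since $|J_e|\le J$ on every trajectory, it follows that

$$|\langle\phi|i[H,A]|\phi\rangle|\le J\sinh\mu\sum_kx_kx_{k+1}\le J\sinh\mu\sum_kx_k^2 .$$

By Eq. (5), $\mathbb E_0\langle\phi|A|\phi\rangle$ is therefore nonincreasing under any feedback. Comparing $s=t$ with $s=0$, and writing $a=v_\mu t+R$, we obtain

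$$\Lambda(-R)\,\overline{\mathcal F}(t)\le\frac1N\sum_k\Lambda(d(k)-a)\le\frac1N\Big(1+2\int_0^\infty\Lambda(z-a)\,dz\Big)\le\frac{1+2a+1/\mu}N .$$

Thus

$$\overline{\mathcal F}(t)\le(1+e^{-2\mu R})\,\frac{2v_\mu t+2R+1+1/\mu}{N}. \tag{B1}$$

Choose $\mu=N^{-1/3}$ and $R=\frac12N^{1/3}\ln N$. Then $e^{-2\mu R}=1/N$ and $v_\mu=2J[1+O(N^{-2/3})]$. This proves Theorem 2(a) for $4Jt\le N$. For larger $t$ the claim is trivial.

On the $D$-dimensional torus, take $A$ to be the tensor product of $D$ copies of the observable above. Along a line in one direction, the other factors are constant and positive. The same estimate therefore applies line by line, for arbitrary edge controls. It bounds $\overline{\mathcal F}(t)$ by the $D$th power of the right side of Eq. (B1). ∎

## Appendix C: Performance of the protocol

All implied constants in this appendix are absolute.

**Lemma 2.** *Let the controls on the cycle be deterministic. Let $\chi(s)$ be a continuous, piecewise $C^1$ curve of unit vectors, supported at each time on an arc of at most $m$ nodes. If $\varrho(0)=|\chi(0)\rangle\langle\chi(0)|$, then*

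$$\tfrac12\big\|\varrho(T)-|\chi(T)\rangle\langle\chi(T)|\big\|_1\le\int_0^T\|\dot\chi+iH\chi\|\,ds+\frac{\pi^2\kappa Tm^2}{N^2}.$$

*Proof.* Let $P=|\chi\rangle\langle\chi|$. We have $\|\dot P+i[H,P]\|_1\le2\|\dot\chi+iH\chi\|$. The dissipator is unchanged when each $c_j$ is shifted by a real constant. Shift the origin to the midpoint of the arc, so that $\sum_jc_j^2\le(\pi m/N)^2$ on the support of $\chi$. Then $\|\mathcal DP\|_1\le2(\pi m/N)^2$. The claim follows from Duhamel's formula and the trace-norm contractivity of Eq. (6). ∎

Assume for now that $2\ell\le N$ and $3\le w\le N/8$.

**Compression.** The edges between blocks are off, so each diagonal block of $\varrho$ evolves autonomously. A block of $m$ nodes starts in its uniform state, with weight $m/N$. Apply Lemma 2 to the ideal pulse evolution in that block. At the end of the stage, its two marked nodes hold population at least $(1-\epsilon_1)m/N$, where

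$$\epsilon_1=O(g\ell^3/N^2).$$

Later controls do not use the record from this stage. We may therefore start the next stage from the average state $\varrho$.

**Localization.** With $M=\operatorname{diag}(M_k)$, the unnormalized state associated with the decision $\hat k=k$ is

$$\sigma_k=\mathbb E_0\big[\mathbf 1_{\hat k=k}\,M\varrho M\big],\qquad\sum_{k\in S}\operatorname{tr}\sigma_k=1 .$$

Distinct marked nodes satisfy $|\mathbf r_k-\mathbf r_{k'}|\ge2\sin(\pi\ell/N)\ge4\ell/N$. All the $\mathbf r_k$ have equal norm, so our rule selects the nearest of the Gaussian means $2\sqrt\kappa\,\tau\,\mathbf r_k$.

Under the Gaussian law belonging to $k\in S$, a wrong decision requires noise of length at least $4\sqrt\kappa\,\tau\ell/N$. A centred planar Gaussian with covariance $\tau I$ exceeds length $x$ with probability $e^{-x^2/2\tau}$. Hence

$$\langle k|\sigma_k|k\rangle\ge(1-\epsilon_2)\varrho_{kk},\qquad\epsilon_2=e^{-8\kappa\tau\ell^2/N^2}. \tag{C1}$$

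**Transport.** The vector in Eq. (7) is normalized for every real $a$. Indeed, $\cos^8(\pi z/2)$ is a trigonometric polynomial of degree four in $\pi z$ with mean $35/128$, and it is sampled at $2w>4$ equally spaced points of a period.

The flight takes place on the nodes $-d-w,\dots,w$, which form a proper arc, so the phases $i^k$ are consistent. Take $a(s)=-d+2Js$ and $z=(k-a)/w$. The $k$th component of $\dot\chi+iH\chi$ has modulus

$$J\sqrt{\frac{64}{35w}}\ \Big|f\big(z+\tfrac1w\big)-f\big(z-\tfrac1w\big)-\tfrac2wf'(z)\Big|=O(Jw^{-7/2}),$$

by Taylor's theorem, since $f\in C^3(\mathbb R)$. At most $2w+2$ components are nonzero, so $\|\dot\chi+iH\chi\|=O(J/w^3)$.

Along the ideal pulse evolutions before and after the flight, this residual vanishes. Throughout the stage, the support has at most $2w$ nodes. The stage lasts at most $d/(2J)+32\pi w/J=O(N/J)$. By Lemma 2, it takes $|\hat k\rangle$ to the target with failure probability at most

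$$\epsilon_3=O\big(N/w^3+gw^2/N\big).$$

**Combining the stages.** Set $T_0=\tau+32\pi(\ell+w)/J$. By time $t$, the protocol has finished for every decision in

$$S_t=\{k\in S:\ d(k)\le2J(t-T_0)\},$$

and the target population of these branches no longer changes.

Let $A_k$ be the effect operator for failure of the transport stage with decision $k$. It satisfies $0\le A_k\le1$ and $\langle k|A_k|k\rangle\le\epsilon_3$. With $P_k=|k\rangle\langle k|$, positivity gives

$$A_k\le2P_kA_kP_k+2(1-P_k)A_k(1-P_k)\le2\epsilon_3P_k+2(1-P_k).$$

By the compression estimate and Eq. (C1), $\sum_{k\in S}\langle k|\sigma_k|k\rangle\ge1-\epsilon_1-\epsilon_2$. Therefore

$$\overline{\mathcal F}(t)\ge\sum_{k\in S_t}\operatorname{tr}[(1-A_k)\sigma_k]\ge\sum_{k\in S_t}\langle k|\sigma_k|k\rangle-2(\epsilon_1+\epsilon_2+\epsilon_3).$$

Every node within distance $2J(t-T_0)-4\ell$ of the target belongs to a block whose two marked nodes are in $S_t$. At least $\min\{N,2x-1\}$ nodes lie within distance $x$ of the target. Using the compression estimate and Eq. (C1) once more,

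$$\overline{\mathcal F}(t)\ge\min\Big\{1,\frac{4J(t-T_0)-8\ell-1}N\Big\}-3(\epsilon_1+\epsilon_2+\epsilon_3). \tag{C2}$$

**Choice of parameters.** We may assume that $\varepsilon$ is below a small absolute constant, since otherwise Theorem 2(b) holds by enlarging $C$. Then $gN$ is large and $g^3\le N$. Also $N$ is large, because $\varepsilon\ge N^{-1/5}$. Choose

$$\ell=\big\lceil N(gN)^{-2/5}\big\rceil,\qquad w=\big\lceil(N^2/g)^{1/5}\big\rceil,\qquad\tau=\frac{N^2\ln(gN)}{8\kappa\ell^2}.$$

The conditions $2\ell\le N$ and $3\le w\le N/8$ hold, and rounding changes $\ell$ and $w$ by at most a factor of two. We find

$$\epsilon_1=O\big((gN)^{-1/5}\big),\qquad\epsilon_2=\frac1{gN},\qquad\epsilon_3=O\big((g^3/N)^{1/5}\big),$$

$$\frac{JT_0+\ell}N=O\big((gN)^{-1/5}\ln(gN)\big).$$

Substituting into Eq. (C2) proves Theorem 2(b).

On the torus, run this protocol independently in each direction. All edges in a given direction that share the same position along it receive the same control. Equation (3) then factorizes, and the average fidelities multiply. Together with Appendix B and $N^{-2/3}\ln N=O(\varepsilon)$, this proves Theorem 2(c). ∎

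## Appendix D: Proof of Proposition 3

**(a)** Let $J_k$ be the coupling on the edge $\{k,k+1\}$. Put $a=(1-\xi)\gamma>0$, $\eta=1-\overline{\mathcal F}$ and $j=2\,\mathbb E_0\,\mathrm{Im}(\bar\phi_0\phi_1)$, where subscripts label nodes. Then $|j|\le1$ and $|j|\le2\sqrt\eta$. Equation (5) gives

$$\frac{dj}{dt}=2\,\mathbb E_0\Big[J_0(|\phi_0|^2-|\phi_1|^2)+J_1\mathrm{Re}(\bar\phi_0\phi_2)-J_{-1}\mathrm{Re}(\bar\phi_{-1}\phi_1)\Big]-\kappa_1j .$$

Using $a\le J_k\le J$ and the Cauchy–Schwarz inequality,

$$\frac{dj}{dt}\ge2a(1-\eta)-3J\eta-2(J+\kappa_1)\sqrt\eta\ge2a-(7J+2\kappa_1)\sqrt\eta .$$

The time average of the left side tends to zero. The time average of $\sqrt\eta$ is at most the square root of the time average of $\eta$. This proves the claim.

**(b)** Let $p_k$ be the conditional populations and set $\mathcal V=\sqrt{1-p_0}$. Expectations below are physical and are conditioned on the start of a round.

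In each round, freeze for a time $\tau$, obtaining populations $p'_k$, and select the most populated node $\hat k$. If $\hat k\ne0$, apply $\pi/2$ pulses along a shortest path from $\hat k$ to the target. Pad this second step with frozen time to the duration $T=\pi N/(4J)$.

We use the function $U=\sum_{k<l}\sqrt{p_kp_l}$ of Ref. [6], which satisfies $U\le N^2\mathcal V$. By Eq. (4),

$$\mathbb E\sqrt{p'_kp'_l}=e^{-\kappa\tau|\mathbf r_k-\mathbf r_l|^2/2}\sqrt{p_kp_l},$$

so $\mathbb EU'\le e^{-\kappa_1\tau}U$. Let $\zeta=(1-p'_{\hat k})^{1/2}$. Since $p'_{\hat k}\ge1/N$, we have $\zeta\le\sqrt N\,U'$. Thus

$$\mathbb E\zeta\le\beta\mathcal V,\qquad\beta=N^{5/2}e^{-\kappa_1\tau}.$$

If $\hat k\ne0$, then $p'_0\le\zeta^2$. Consequently

$$\Pr(\hat k\ne0)\le\mathbb E(1-p'_0)+\mathbb E\zeta^2\le(1+\beta)\mathcal V .$$

On the cycle, $\kappa\mathcal D\varrho=-\kappa\varrho+\kappa\sum_jc_j\varrho c_j$, and the last term is completely positive. The average state after the second step therefore dominates $e^{-\kappa T}$ times the ideal unitary output. If $\hat k\neq0$, the mean final target population is at least $q=e^{-\kappa T}/N$. If $\hat k=0$, it equals $1-\zeta^2$. By concavity of the square root,

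$$\mathbb E\mathcal V_{\rm new}\le\mathbb E\zeta+\sqrt{1-q}\,\Pr(\hat k\ne0)\le\big(2\beta+\sqrt{1-q}\big)\mathcal V .$$

For large enough $\tau$, the last factor is below one, so the mean of $\mathcal V$ decays geometrically from round to round. Within a round, the mean infidelity is at most $\mathcal V^2+\Pr(\hat k\ne0)\le3\mathcal V$. ∎

## Appendix E: Proof of Proposition 4

Let $\theta$ be the given protocol. On $[n\delta,(n+1)\delta)$, set $\theta'_e=\xi\gamma$ if $\int_0^{n\delta}(\theta'_e-\theta_e)\,ds\le0$, and set $\theta'_e=-\xi\gamma$ otherwise. This rule is causal, and it keeps the integral within $\pm2\xi\gamma\delta$ at all times. Hence $\Theta(t)=\int_0^t(H'-H)\,ds$ has norm at most $\epsilon=4\xi\gamma\delta$.

Let $\phi$ and $\phi'$ solve Eq. (3) for the two protocols, with the same reference Brownian motion. Put $x=(1+i\Theta)\phi'-\phi$. Then $x(0)=0$ and

$$dx=\big[(-iH-\tfrac\kappa2)x+(\Theta H'-H\Theta)\phi'\big]dt+\sqrt\kappa\sum_{j=1}^2\big(c_jx+i[\Theta,c_j]\phi'\big)dY_j .$$

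We have $\|H\|,\|H'\|\le2J$, $c_1^2+c_2^2=1$ and $\mathbb E_0\|\phi'\|^2=1$. Itô's formula shows that $y=\mathbb E_0\|x\|^2$ obeys

$$\dot y\le8(J+\kappa)\,\epsilon\sqrt y+8\kappa\epsilon^2\le4(J+\kappa)\,y+(4J+12\kappa)\,\epsilon^2 .$$

By Grönwall's inequality, $y(t)=O(\epsilon^2)$, with a constant depending only on $J$, $\kappa$ and $t$. Finally,

$$|\overline{\mathcal F}{}'(t)-\overline{\mathcal F}(t)|\le2\big(\mathbb E_0\|\phi'-\phi\|^2\big)^{1/2}\le2(\sqrt y+\epsilon)=O(\delta).$$

∎

## References

[1] A. M. Childs and J. Goldstone, Phys. Rev. A **70**, 022314 (2004).

[2] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).

[3] A. Candeloro, C. Benedetti, M. G. Genoni and M. G. A. Paris, "Feedback-assisted quantum search by continuous-time quantum walks," arXiv:2201.04566.

[4] M. Mirrahimi and R. van Handel, SIAM J. Control Optim. **46**, 445 (2007).

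[5] W. Liang, N. H. Amini and P. Mason, "On exponential stabilization of N-level quantum angular momentum systems," arXiv:1902.05879.

[6] G. Cardona, A. Sarlette and P. Rouchon, "Exponential stabilization of quantum systems under continuous non-demolition measurements," arXiv:1906.07403.

[7] K. Jacobs, Phys. Rev. A **67**, 030301(R) (2003).

[8] H. M. Wiseman and L. Bouten, "Optimality of feedback control strategies for qubit purification," arXiv:0707.3001.

[9] C. Teo, J. Combes and H. M. Wiseman, "Global versus local optimality in feedback-controlled qubit purification," arXiv:1312.1015.

[10] T. J. Osborne and N. Linden, "The propagation of quantum information through a spin system," arXiv:quant-ph/0312141.

[11] A. Kiely and S. Campbell, "Fast and robust magnon transport in a spin chain," arXiv:2101.04995.

[12] E. Román-Cortés *et al.*, "Reaching quantum speed limit in a photonic lattice," arXiv:2612.22884.

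[13] S. Breteaux, J. Faupin, M. Lemm and I. M. Sigal, "Maximal speed of propagation in open quantum systems," arXiv:2207.08991.

[14] A. J. Friedman, C. Yin, Y. Hong and A. Lucas, "Locality and error correction in quantum dynamics with measurement," arXiv:2206.09929.

[15] Z. Zimborás *et al.*, Sci. Rep. **3**, 2361 (2013).

[16] M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).

[17] A. Barchielli and M. Gregoratti, *Quantum Trajectories and Measurements in Continuous Time* (Springer, 2009).

[18] N. El Karoui, D. H. Nguyen and M. Jeanblanc-Picqué, Stochastics **20**, 169 (1987).
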